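\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bc}{\mathbb C}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\cS}{\mathcal S}
\newcommand{\qm}[3]{A_{#3}^{#1\to #2}}
\newcommand{\qbinom}[2]{{\genfrac[]{0pt}{}{#1}{#2}}_q}

\begin{document}

\title[Demazure flags and raising operators]{Demazure flags, raising operators,\\ Chebyshev polynomials and Mock Theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biswal, Chari, Schneider and Viswanath expressed the generating series of multiplicities in Demazure flags for $\lie{sl}_2[t]$ through Chebyshev polynomials, partial theta functions and fifth order mock theta functions. We give short proofs of these three theorems. They use the Demazure character formula and one $q$--commutation relation, and require no module constructions. The mock theta functions come from a two--term recurrence. The partial theta formula, stated in the original paper for flags of level $\ell+1$ in modules of level $\ell=1,2$, is obtained for every $\ell$.
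\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the $\lie{sl}_2$--stable Demazure modules $D(\ell,N)$ of the affine Lie algebra $\widehat{\lie{sl}_2}$. They are finite--dimensional graded modules for the current algebra $\lie{sl}_2[t]$, indexed by a level $\ell\ge1$ and a highest weight $N\ge0$. For $m\ge\ell$, the module $D(\ell,N)$ is filtered by Demazure modules of level $m$. This was shown by Naoi \cite{Naoi}, and again by a direct construction in \cite{CSSW}. The graded multiplicities in these filtrations are collected in power series $\qm{\ell}{m}{n}(x,q)$.

Biswal, Chari, Schneider and Viswanath \cite{BCSV} proved that $\qm1mn(x,1)$ is a quotient of Chebyshev polynomials, that $\qm12n$ and $\qm23n$ are combinations of partial theta functions, and that $\qm13n$ specializes to mock theta functions of Ramanujan. Their proof of the first result rests on the character of $D(\ell,N)\otimes D(\ell,1)$, which they find by filtering the tensor product and checking defining relations, in three cases. The last result needs in addition a recursion from \cite{CSSW}, fermionic formulae for the steps $1\to2$ and $2\to3$, and the triple sum obtained by composing them. Later, Biswal and Kus \cite{BK} gave a Dyck path model for the multiplicities, and Biswal \cite{B} extended the Chebyshev formula to all fusion products. These papers work with short exact sequences of fusion products.

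We prove the three theorems by a calculation with Laurent polynomials in one variable. The Demazure character formula shows that a difference operator $T_m$ takes the character of $D(m,n)$ to that of $D(m,n+m)$, up to a power of $q$. At $q=1$ this operator is a multiplication, and the Chebyshev formula reduces to the Clebsch--Gordan rule. For general $q$, the relation $T_{k+1}T_k=q^{1/2}T_kT_{k+1}$ gives the action of $T_{m\pm1}$ on characters of level $m$. We then observe that $T_2$ acts on level one characters by a two--term formula and has an obvious eigenfunctional on level three characters. This gives the summands of the mock theta functions directly as products. Apart from the existence of the filtrations, which the statements presuppose, we quote only the Demazure character formula and the $q$--binomial theorem.

The operators themselves are well known. Up to normalization they are Jing's Hall--Littlewood operators in two variables, and the commutation relation is his \cite{Jing}. Di Francesco and Kedem \cite{DFK} showed that such operators generate the characters of fusion products, and they obtained difference equations of the same kind as \eqref{pieri} below. The formulae \eqref{up} and \eqref{down} are character forms of special cases of the short exact sequences of Chari and Venkatesh \cite{CV}. In \cite[Section 3]{B}, by an argument credited there to Warnaar, the character identities of those sequences are derived from Jing's relation and applied to Kostka--Foulkes polynomials. The factorization at $q=1$ is due to Fourier and Littelmann \cite{FL}. We prove what we need of all this, since it takes only a few lines. Our contribution is the route from these identities to the theorems of \cite{BCSV}, together with the partial theta formula for $\ell\ge3$, which appears to be new.

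The theorems are stated in Section \ref{main}. Section \ref{rec} introduces the operators and derives two recursions. Section \ref{num} treats $q=1$, and Section \ref{theta} treats partial and mock theta functions. Representation theory is confined to Section \ref{dem}, which is independent of the three sections before it.

\section{The main results}\label{main}

\subsection{}
We write $\bz_+$ for the non--negative integers, and put $v=q^{1/2}$ and $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$. The Gaussian binomial coefficient $\qbinom nj$ is zero unless $0\le j\le n$. The $q$--binomial theorem \cite[Theorem 3.3]{A} will be used in the forms
\begin{equation}\label{qbin}
(-y;q)_n=\sum_{j=0}^nq^{j(j-1)/2}\qbinom nj y^j,\qquad
\frac1{(y;q)_{n+1}}=\sum_{p\ge0}\qbinom{p+n}{n}y^p.
\end{equation}
Whenever a level $m\ge1$ and a weight $n\in\bz_+$ are given, we define $s$, $r$ and $n^*$ by
\[
n=ms+r,\quad 0\le r<m,\qquad n^*=ms+(m-1-r).
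\]

\subsection{Flags and their generating series}
Let $D(m,n)$ be the stable Demazure module of level $m$ and highest weight $n$, with its generator in grade zero. The definition is recalled in Section \ref{dem}. Let $\chi_{m,n}$ be its graded character, in which a basis vector of weight $j$ and grade $a$ contributes $z^jq^a$.

For $m\ge\ell$, the module $D(\ell,N)$ has a \emph{Demazure flag of level $m$}, that is, a filtration whose quotients are grade shifts of modules $D(m,n)$ \cite{Naoi,CSSW}. The coefficient of $q^a$ in $[D(\ell,N):D(m,n)]_q$ is the number of quotients isomorphic to $D(m,n)$ with generator in grade $a$. Characters are additive, so
\begin{equation}\label{expand}
\chi_{\ell,N}=\sum_{n\ge0}\,[D(\ell,N):D(m,n)]_q\;\chi_{m,n}.
\end{equation}
We use nothing else about the flags. The series to be studied are
\[
\qm{\ell}{m}{n}(x,q)=\sum_{k\ge0}\,[D(\ell,n+2k):D(m,n)]_q\,x^k,\qquad n\in\bz_+.
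\]
For $n<0$ we set $\qm{\ell}{m}{n}=1$. Multiplicities and characters with a negative weight are taken to be zero.

\subsection{The case $q=1$ and Chebyshev polynomials}\label{cheb}
Define $P_0=P_1=1$ and $P_{j+1}(x)=P_j(x)-xP_{j-1}(x)$. Then $P_j(x^2)=x^jU_j(1/(2x))$, where $U_j$ is the Chebyshev polynomial of the second kind. The following is Theorem 1.3 of \cite{BCSV} together with its corollary.

\begin{thm}
Let $m\ge1$ and write $A_n=\qm1mn(x,1)$. For $n\ge-1$,
\begin{equation}\label{chebrec}
A_n=\begin{cases}A_{n+1}-xA_{n+2},& m\nmid n+2,\\ A_{n+1},& m\mid n+2.\end{cases}
\end{equation}
For $n=ms+r\ge0$ we have $A_n=P_{m-r-1}(x)/P_m(x)^{s+1}$.
\end{thm}

\subsection{Adjacent levels and partial theta functions}\label{partial}
Let $\Theta(q,y)=\sum_{p\ge0}q^{p^2}y^p$. Fix $\ell\ge1$ and put $m=\ell+1$ and $\rho=q^{1/\ell}$. Define polynomials $d_n(y)=\sum_jd_{n,j}y^j$ by $d_n=1$ for $n<0$ and
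\begin{equation}\label{ddef}
d_n(y)=(1-\delta_{r,\ell})\,d_{n-\ell}(\rho y)+(1-\delta_{r,0})\,y^{\ell-r}d_{n^*-\ell}(\rho y),\qquad n=ms+r\ge0.
\end{equation}
Every index that actually occurs on the right has quotient $s-1$ on division by $m$, so this is a recursion on $s$.

\begin{thm}
For $\ell\ge1$ and $n=(\ell+1)s+r\ge0$,
\[
\qm{\ell}{\ell+1}{n}(x,q)=\frac1{(q;q)_s}\sum_{i=0}^s\sum_{j\ge0}(-1)^i\,
q^{\frac{i(i+1)}2+\frac{j(j+\ell s+r)}{\ell}}\qbinom si\,d_{n,j}\,x^j\;
\Theta\big(q^\ell,\,x^\ell q^{\,i+2j+\ell s+r}\big).
\]
If $\ell=1$ then $d_n=1$. If $\ell=2$ then $d_{n,j}=q^{j(j-\bar r)/2}\qbinom{s'}{j}$, where $\bar r=\delta_{r,1}$ and $s'=\lfloor (s+1+\bar r)/2\rfloor$.
\end{thm}

The cases $\ell=1,2$ are the two parts of \cite[Theorem 1.5]{BCSV}.

\subsection{Level three and mock theta functions}\label{mock}
The fifth order mock theta functions that occur are \cite{W}
\begin{align*}
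\phi_0(q)&=\sum_{k\ge0}q^{k^2}(-q;q^2)_k, & \phi_1(q)&=\sum_{k\ge0}q^{(k+1)^2}(-q;q^2)_k,\\
\psi_0(q)&=\sum_{k\ge0}q^{(k+1)(k+2)/2}(-q;q)_k, & \psi_1(q)&=\sum_{k\ge0}q^{k(k+1)/2}(-q;q)_k.
\end{align*}
For a power series $f$, define $f^\pm$ by $f(v)=f^+(q)+vf^-(q)$. Let $R\subset\bz((q))$ be the $\bz[q^{\pm1}]$--span of $1,\phi_0^\pm,\phi_1^\pm,\psi_0,\psi_1$. The following is \cite[Theorem 1.6]{BCSV}.

\begin{thm}
We have
\begin{align*}
\qm130(1,q)&=\phi_0^+(q), & \qm131(1,q)&=\psi_1(q), & \qm132(1,q)&=\phi_0^-(q),\\
\qm130(q,q)&=\phi_1^-(q), & \qm131(q,q)&=\psi_0(q)/q, & \qm132(q,q)&=\phi_1^+(q)/q^2.
\end{align*}
Further, $(q;q)_{\lfloor n/3\rfloor}\,\qm13n(q^j,q)\in R$ for all $n\in\bz_+$ and $j\in\bz$.
\end{thm}

\section{Raising operators and recursive formulae}\label{rec}

\subsection{}\label{ops}
Let $u=z+z^{-1}$, and let $\cS=\bz[v^{\pm1}][u]$ be the ring of Laurent polynomials in $z$ that are invariant under $z\mapsto z^{-1}$. For any Laurent polynomial $g$, set
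\[
\partial g=\frac{zg(z)-z^{-1}g(z^{-1})}{z-z^{-1}}\in\cS,\qquad V_j=\partial(z^j)\quad(j\in\bz).
\]
The map $\partial$ is $\cS$--linear. Hence $uV_j=V_{j+1}+V_{j-1}$, with $V_{-1}=0$ and $V_0=1$. For $k\in\bz$ define $T_k:\cS\to\cS$ by
\[
T_kf=\partial\big(z^kf(z/v)\big).
\]

\begin{lem} For all $j,k\in\bz$,
\begin{enumerate}
\item[(i)] $uT_k=T_{k+1}+T_{k-1}$,
\item[(ii)] $T_kV_j=v^{-1}T_{k+1}V_{j-1}+v^jV_{k-j}$,
\item[(iii)] $T_{k+1}T_k=v\,T_kT_{k+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds because $\partial$ is $\cS$--linear. The definition of $\partial$ gives
\begin{equation}\label{leib}
\partial(zg)=z\,\partial g+z^{-1}g(z^{-1}).
\end{equation}
In particular $V_j=zV_{j-1}+z^{-j}$, and this gives (ii). For (iii), let $f\in\cS$ and take $g=z^kf(z/v)$ in \eqref{leib}. Since $f$ is invariant, we get
\[
F:=z\,T_kf-T_{k+1}f=-z^{-k-1}f(vz).
\]
Therefore
\[
T_{k+1}T_kf-vT_kT_{k+1}f=v\,\partial\big(z^kF(z/v)\big)=-v^{k+2}\,\partial(z^{-1}f)=-v^{k+2}fV_{-1}=0.\qedhere
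\]
\end{proof}

\subsection{}\label{raise}
The next statement is the Demazure character formula written in this notation. The translation is carried out in Section \ref{dem}.

\begin{prop}
Let $m\ge1$. Then $\chi_{m,n}=V_n$ for $0\le n\le m$, and $\chi_{m,n+m}=v^nT_m\chi_{m,n}$ for all $n\ge0$.
\end{prop}

\subsection{}\label{key}
The operators $T_{m\pm1}$ act almost as simply.

\begin{prop}
For $m\ge1$ and $n=ms+r\ge0$,
\begin{align}
v^nT_{m+1}\chi_{m,n}&=\chi_{m,n+m+1}-q^{(r+1)(s+1)}\chi_{m,n^*},\label{up}\\
v^nT_{m-1}\chi_{m,n}&=(1-\delta_{r,0})\,\chi_{m,n+m-1}+q^{r(s+1)}\chi_{m,n^*}.\label{down}
\end{align}
\end{prop}

\begin{proof}
For $s=0$, Proposition \ref{raise} identifies these with Lemma \ref{ops}(ii), for $(k,j)=(m,r+1)$ and $(k,j)=(m-1,r)$ respectively.

To pass from $n$ to $n+m$, apply $v^{n+m\pm1}T_m$, with the upper sign for \eqref{up} and the lower sign for \eqref{down}. Since $v^{\pm1}T_mT_{m\pm1}=T_{m\pm1}T_m$, the left side becomes $v^{n+m}T_{m\pm1}\chi_{m,n+m}$. On the right, $\chi_{m,n+m\pm1}$ becomes $\chi_{m,n+2m\pm1}$, and $\chi_{m,n^*}$ becomes $v^{2r+1\pm1}\chi_{m,(n+m)^*}$. The factor $v^{2r+1\pm1}$ is $q^{r+1}$ or $q^r$, as required.
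\end{proof}

\begin{cor}
For $m\ge1$ and $n=ms+r\ge0$,
\begin{equation}\label{pieri}
u\,\chi_{m,n}=\chi_{m,n+1}+(1-\delta_{r,0})\,\chi_{m,n-1}+q^{rs}(1-q^s)\,\chi_{m,n-2r-1}.
\end{equation}
\end{cor}

\begin{proof}
For $s=0$ this is $uV_r=V_{r+1}+V_{r-1}$. For $s>0$, add \eqref{up} and \eqref{down} with $n-m$ in place of $n$, and use Lemma \ref{ops}(i).
\end{proof}

By \eqref{pieri} and induction, $\chi_{m,n}$ is a monic polynomial in $u$ of degree $n$, and it is even or odd with $n$. So the $\chi_{m,n}$, $n\ge0$, form a basis of $\cS$ over $\bz[v^{\pm1}]$, and \eqref{expand} determines the multiplicities. They vanish unless $N-n\in2\bz_+$, and they equal $1$ for $N=n$.

\subsection{}\label{first}
Fix $m\ge\ell$ and write $c(N,n)=[D(\ell,N):D(m,n)]_q$. Our first recursion is \cite[Theorem 2.2]{BCSV}.

\begin{prop}
Let $N=\ell a+b\ge0$ with $0\le b<\ell$, and let $n=ms+r\ge0$. Then
\begin{multline*}
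c(N+1,n)+(1-\delta_{b,0})\,c(N-1,n)+q^{ab}(1-q^a)\,c(N-2b-1,n)\\
=c(N,n-1)+(1-\delta_{r,m-1})\,c(N,n+1)+q^{(s+1)(m-r-1)}(1-q^{s+1})\,c(N,n^*+m).
\end{multline*}
\end{prop}

\begin{proof}
Both sides are the coefficient of $\chi_{m,n}$ in $u\chi_{\ell,N}$. For the left side, apply \eqref{pieri} at level $\ell$ and then \eqref{expand}. For the right side, apply \eqref{expand} first. The three terms of $u\chi_{m,j}$ in \eqref{pieri} involve $\chi_{m,n}$ for $j=n-1$, $j=n+1$ and $j=n^*+m$ respectively.
\end{proof}

Take $\ell=1$ and $N=n+2k-1$, multiply by $x^k$, and sum over $k$. The excluded case $n=k=0$ is accounted for by the convention $\qm1m{-1}=1$. Writing $A_n(x)=\qm1mn(x,q)$, we obtain
\begin{multline}\label{qdiff}
(1+x)A_n(x)-q^{n+1}xA_n(q^2x)-A_{n-1}(x)-(1-\delta_{r,m-1})\,xA_{n+1}(x)\\
=q^{(s+1)(m-r-1)}x^{m-r}(1-q^{s+1})\,A_{n^*+m}(x).
\end{multline}

\subsection{}\label{second}
Now let $m=\ell+1$, and let $c_n(k)$ be the coefficient of $x^k$ in $\qm{\ell}{\ell+1}{n}(x,q)$. Thus $c_n(k)=0$ for $k<0$, and $c_n(k)=\delta_{k,0}$ for $n<0$.

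\begin{prop}
For $n=ms+r\ge0$ and $k\ge0$,
\[
c_n(k)=(1-\delta_{r,\ell})\,q^k\,c_{n-\ell}(k)+q^{k+(\ell-r)s}\,c_{n^*}(k-\ell+r).
\]
\end{prop}

\begin{proof}
Put $N=n+2k-\ell$. If $N<0$ then $\chi_{\ell,n+2k}=\chi_{m,n+2k}$, and both sides equal $\delta_{k,0}$. If $N\ge0$ then
\[
\chi_{\ell,n+2k}=v^NT_\ell\,\chi_{\ell,N}=\sum_{j\ge0}v^{N-j}c(N,j)\cdot v^jT_{m-1}\chi_{m,j}.
\]
By \eqref{down}, at most two terms contribute to the coefficient of $\chi_{m,n}$. The term $j=n^*=n+\ell-2r$ contributes $q^{k-\ell+r}q^{(\ell-r)(s+1)}c_{n^*}(k-\ell+r)$. The term $j=n-\ell$ contributes $q^kc_{n-\ell}(k)$, provided that $r\ne\ell$. If $n<\ell$ this term is absent, but then $k>0$ and $c_{n-\ell}(k)=0$.
\end{proof}

\section{The series $\qm1mn(x,1)$}\label{num}

In this section we prove Theorem \ref{cheb}. Of the results of Section \ref{rec}, only Proposition \ref{raise} is needed.

\subsection{}
Put $v=1$. Since $\partial$ is $\cS$--linear, $T_m$ is multiplication by $V_m$. Hence
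\[
\chi_{1,N}=u^N,\qquad \chi_{m,ms+r}=V_m^sV_r\quad(0\le r\le m).
\]
The latter is monic in $u$ of degree $ms+r$. So the numerical multiplicity $\nu(N,n)=[D(1,N):D(m,n)]_{q=1}$ is the coefficient of $\chi_{m,n}$ in $u^N$. From $uV_r=V_{r+1}+V_{r-1}$ we get $u\chi_{m,n}=\chi_{m,n+1}+\epsilon_n\chi_{m,n-1}$, where $\epsilon_n=0$ if $m\mid n$ and $\epsilon_n=1$ otherwise. Comparing coefficients in $u^{N+1}=u\cdot u^N$ gives
\[
\nu(N+1,n+1)=\nu(N,n)+\epsilon_{n+2}\,\nu(N,n+2),\qquad N\ge0,\quad n\ge-1.
\]
Put $N=n+2k$, multiply by $x^k$ and sum. For $n=-1$ the missing constant term is supplied by $A_{-1}=1$. The result is \eqref{chebrec}.

\subsection{}
The closed form follows as in \cite{BCSV}. By \eqref{chebrec} and the recurrence for $P_j$, we have $A_{ms+r}=P_{m-r-1}A_{ms+m-1}$ successively for $r=m-1,m-2,\dots,-1$. The case $r=-1$, together with $A_{-1}=1$, gives $A_{ms+m-1}=P_m^{-s-1}$. \qed

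\section{The series $\qm{\ell}{\ell+1}{n}(x,q)$ and $\qm13n(x,q)$}\label{theta}

We prove Theorem \ref{partial} in \S\ref{pfpartial}, and Theorem \ref{mock} in \S\S\ref{eig}--\ref{span}. The two proofs are independent.

\subsection{}\label{pfpartial}
Let $m=\ell+1$. For $n=ms+r\ge0$ set
\[
e_n(k)=\frac{k(k+\ell s+r)}{\ell},\qquad G_n(y)=\sum_{k\ge0}q^{-e_n(k)}c_n(k)\,y^k,
\]
and set $G_n=1$ for $n<0$. We have $e_{n^*}(k-\ell+r)+k+(\ell-r)s=e_n(k)$. For $s>0$ and $r\ne\ell$ we also have $e_{n-\ell}(k)+k=e_n(k)+k/\ell$. So Proposition \ref{second} says that
\[
G_n(y)=(1-\delta_{r,\ell})\,G_{n-\ell}(\rho y)+y^{\ell-r}G_{n^*}(y).
\]
Substituting the same equation for $n^*$ gives
\[
(1-y^\ell)\,G_n(y)=(1-\delta_{r,\ell})\,G_{n-\ell}(\rho y)+(1-\delta_{r,0})\,y^{\ell-r}G_{n^*-\ell}(\rho y).
\]
By \eqref{ddef} and induction on $s$, it follows that $G_n(y)=d_n(y)/(y^\ell;q)_{s+1}$. By \eqref{qbin}, this means that
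\begin{equation}\label{ferm}
\qm{\ell}{\ell+1}{n}(x,q)=\sum_{j,p\ge0}d_{n,j}\,q^{e_n(j+\ell p)}\qbinom{p+s}{s}x^{j+\ell p}.
\end{equation}
Here $e_n(j+\ell p)=e_n(j)+\ell p^2+p(2j+\ell s+r)$, and
\[
\qbinom{p+s}{s}=\frac{(q^{p+1};q)_s}{(q;q)_s}=\frac1{(q;q)_s}\sum_{i=0}^s(-1)^iq^{\frac{i(i+1)}2+ip}\qbinom si.
\]
Summing over $p$, as in \cite{BCSV}, gives the formula of Theorem \ref{partial}.

For $\ell=1$, \eqref{ddef} gives $d_n=1$. For $\ell=2$ it reads
\[
d_{3s}(y)=d_{3s+2}(y)=d_{3s-2}(vy),\qquad d_{3s+1}(y)=(1+y)\,d_{3s-1}(vy).
\]
Hence $d_{3s+r}(y)$ is the product of the factors $1+v^iy$ with $0\le i\le s$ and $i\not\equiv\bar r\pmod 2$. This product is $(-v^{1-\bar r}y;q)_{s'}$, and \eqref{qbin} gives its coefficients. \qed

\begin{rem}
For $\ell=1,2$, equation \eqref{ferm} gives the fermionic formulae of \cite{CSSW} and \cite[Proposition 1.4]{BCSV}. At $q=1$ it gives $\qm{\ell}{\ell+1}{n}(x,1)=d_n(x)/(1-x^\ell)^{s+1}$, which is \cite[Proposition 3.3]{BCSV}.
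\end{rem}

\subsection{}\label{eig}
From now on $A_n(x)=\qm13n(x,q)$. Define a $\bz[v^{\pm1}]$--linear map $\lambda:\cS\to\bz[v^{\pm1}]$ by
\[
\lambda(\chi_{3,0})=\lambda(\chi_{3,1})=1,\qquad \lambda(\chi_{3,2})=v,\qquad \lambda(\chi_{3,n})=0\quad(n\ge3),
\]
and put $\lambda_N=\lambda(\chi_{1,N})$.

\begin{lem}
We have $\lambda_0=\lambda_1=1$, and $\lambda_{N+2}=(v^{N+1}+q^{N+1})\,\lambda_N$ for $N\ge0$.
\end{lem}

\begin{proof}
The initial values follow from $\chi_{1,N}=\chi_{3,N}$ for $N=0,1$. By \eqref{down} with $m=3$, $\lambda(T_2\chi_{3,n})$ is zero for $n\ge3$, and for $n\le2$ it equals $v^n\lambda(\chi_{3,2-n})=v\lambda(\chi_{3,n})$. Thus $\lambda\circ T_2=v\lambda$. Now apply $\lambda$ to \eqref{up} with $m=1$, which reads
\[
\chi_{1,N+2}=v^NT_2\chi_{1,N}+q^{N+1}\chi_{1,N}.\qedhere
\]
\end{proof}

\subsection{}\label{six}
For $i=0,1$ let $L_i(x)=\sum_{k\ge0}\lambda_{2k+i}x^k$. Evaluating $\lambda_N$ first by \eqref{expand} and then by Lemma \ref{eig}, we get
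\begin{equation}\label{L}
\begin{aligned}
L_0(x)&=A_0(x)+vxA_2(x)=\sum_{k\ge0}v^{k^2}(-v;v^2)_k\,x^k,\\
L_1(x)&=A_1(x)=\sum_{k\ge0}q^{k(k+1)/2}(-q;q)_k\,x^k.
\end{aligned}
\end{equation}
The coefficient of $x^k$ is divisible by $v^{k^2}$, so these series converge in $\bz((v))$ at $x=q^j$ for every $j\in\bz$. In particular,
\begin{equation}\label{values}
L_0(1)=\phi_0(v),\qquad L_0(q)=\phi_1(v)/v,\qquad L_1(1)=\psi_1(q),\qquad L_1(q)=\psi_0(q)/q.
\end{equation}
The $A_n$ involve only integral powers of $q$. Separating even and odd powers of $v$ therefore gives the six identities of Theorem \ref{mock}.

\subsection{}\label{span}
Let $\mathcal M$ be the set of Laurent series $F(x)$ over $\bz[q^{\pm1}]$ such that, for every $j\in\bz$, $F(q^j)$ converges in $\bz((q))$ to an element of $R$. This is a $\bz[q^{\pm1},x^{\pm1}]$--module which contains $1$ and is stable under $x\mapsto qx$. It remains to prove that
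\[
(q;q)_s\,A_{3s+r}\in\mathcal M\qquad (s\ge0,\ \ r=0,1,2),
\]
and we use induction on $s$.

Lemma \ref{eig} gives
\[
L_i(x)=1+v^{i+1}x\,L_i(qx)+q^{i+1}x\,L_i(q^2x).
\]
At $x=q^j$ this is a three--term recurrence in $j$ whose coefficients are units of $\bz[v^{\pm1}]$. By \eqref{values}, the $\bz[v^{\pm1}]$--module $R\oplus vR$ contains $1$, $L_i(1)$ and $L_i(q)$. So it contains $L_i(q^j)$ for all $j\in\bz$. Separating even and odd powers of $v$ in \eqref{L} shows that $A_0,A_1,A_2\in\mathcal M$.

For the inductive step, multiply \eqref{qdiff}, with $m=3$ and $n=3s+r$, by $(q;q)_s$. All series that occur on the left have index less than $3(s+1)$, so the left side lies in $\mathcal M$. The right side is a monomial in $q$ and $x$ times $(q;q)_{s+1}A_{3(s+1)+2-r}$. Taking $r=0,1,2$ completes the induction and the proof of Theorem \ref{mock}. \qed

\section{Demazure modules and the proof of Proposition \ref{raise}}\label{dem}

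\subsection{}
Let $\widehat{\lie{sl}_2}=\lie{sl}_2\otimes\bc[t^{\pm1}]\oplus\bc c\oplus\bc d$, with standard Borel subalgebra $\widehat{\lie b}$ and Cartan subalgebra spanned by $c,h,d$. We write a weight $\mu$ as the triple $(\mu(c),\mu(h),\mu(d))$. The simple roots are $\alpha_1=(0,2,0)$ and $\alpha_0=(0,-2,1)$. The corresponding coroots are $h_1=h$ and $h_0=c-h$, and the reflections are $w_1$ and $w_0$.

Fix $m\ge1$, and consider weights $\mu=(m,j,a)$ with $j\in\bz$ and $a\in\mathbb Q$. We write $e^\mu=z^jq^a$. Each such $\mu$ is conjugate under the Weyl group to a unique dominant weight $\Lambda$. The associated Demazure module is $\mathbf U(\widehat{\lie b})V(\Lambda)_\mu$, where $V(\Lambda)$ is the irreducible module of highest weight $\Lambda$. Let $\kappa_\mu$ be its character. Note that $\kappa_{(m,j,a)}=q^a\kappa_{(m,j,0)}$.

The module $D(m,n)$ is the Demazure module for $\mu=(m,-n,0)$, graded by $d$. Thus $\chi_{m,n}=\kappa_{(m,-n,0)}$. (In \cite{BCSV} the same module is also described by the presentation of \cite[Theorem 2]{CV}, which we do not need.)

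The Demazure character formula \cite{Kumar,Mathieu} states that $\kappa_\mu=e^\mu$ if $\mu$ is dominant, and that
\begin{equation}\label{dcf}
\kappa_{w_i\mu}=\Delta_i\kappa_\mu\quad\text{if }\mu(h_i)\ge0,\qquad\text{where}\quad
\Delta_if=\frac{f-e^{-\alpha_i}\,w_if}{1-e^{-\alpha_i}}.
\end{equation}
These rules determine every $\kappa_\mu$. In our notation $\Delta_1=\partial$, so
\[
\chi_{m,n}=\partial\kappa_{(m,n,0)}\in\cS\qquad(n\ge0).
\]

\subsection{}
If $0\le n\le m$ then $(m,n,0)$ is dominant, and hence $\chi_{m,n}=\partial(z^n)=V_n$.

For the second assertion of Proposition \ref{raise} we use the symmetry of the Dynkin diagram. The linear involution
\[
\sigma(m,j,a)=\Big(m,\ m-j,\ a+\frac j2-\frac m4\Big)
\]
exchanges $\alpha_0$ and $\alpha_1$, and satisfies $(\sigma\mu)(h_i)=\mu(h_{1-i})$. So it permutes the dominant weights and conjugates $w_i$ to $w_{1-i}$ and $\Delta_i$ to $\Delta_{1-i}$. It follows from \eqref{dcf} that $\kappa_{\sigma\mu}=\sigma\kappa_\mu$.

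On characters of level $m$, $\sigma$ acts by $f(z)\mapsto q^{-m/4}z^mf(v/z)$. Taking $\mu=(m,-n,0)$, for which $\sigma\mu=(m,m+n,-\frac n2-\frac m4)$, we get
\[
\kappa_{(m,m+n,0)}=v^nz^m\chi_{m,n}(v/z)=v^nz^m\chi_{m,n}(z/v).
\]
Applying $\partial$ gives $\chi_{m,n+m}=v^nT_m\chi_{m,n}$. \qed

\end{document}
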